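\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\newcommand{\F}{\mathbb F}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}\newcommand{\cM}{\mathcal M}
\newcommand{\nn}{\mathrm n}
\newcommand{\Lev}{\Lambda^{\mathrm{ev}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\setlist[enumerate]{leftmargin=*,itemsep=3pt,label=\textup{(\arabic*)}}
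\numberwithin{equation}{section}
\title{Common divisors of character values and unipotent models\\ for finite orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $S=\Omega_{2n+1}(q)$ with $q$ odd. For $q\geq5$, $n\geq3$ and $n\neq4$, we
show that $S$ has an irreducible character that occurs with multiplicity one in
no representation induced from a unipotent subgroup. If $n$ is triangular, the
character can be taken cuspidal. The obstruction is a common divisor of
character values. For $q\equiv1\pmod 8$ we attach an irreducible character of
$S$ to each partition of $n$. If the $2$-core of the partition has $b$ rows,
the largest power of $2$ dividing all $2$-modular decomposition numbers of the
character is $2^{\lfloor b/2\rfloor}$. We also show that every power of $2$
divides all values of some irreducible character of a finite simple group.
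The proof uses the action of a $2$-subgroup of a centralizer on a virtual set
of flags.
\end{abstract}
\begingroup\small\tableofcontents\endgroup

\section{Introduction}\label{sec:intro}

Let $S$ be a finite group of Lie type in characteristic $p$, and let
$\chi\in\Irr(S)$. A \emph{unipotent model} of $\chi$ is a pair $(H,\psi)$,
where $H$ is a $p$-subgroup of $S$, $\psi$ is a linear character of $H$, and
$\ip{\chi|_H}{\psi}=1$.

Gelfand--Graev representations give such models for regular characters. Their
degenerate versions give one for every irreducible character of $\GL_n(q)$
\cite{Zel}, and Kawanaka's generalized Gelfand--Graev representations do so for
$\GU_n(q)$ \cite{Kaw}. In other types the generalized Gelfand--Graev
multiplicities at the wave-front class are small, but can exceed one
\cite{Lus,Tay}. This leaves open the possibility that another pair $(H,\psi)$
has multiplicity one. Such pairs are the input to Dixon's construction of
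matrix representations \cite{Dix}. Dabbaghian-Abdoly found unipotent models for
all irreducible characters of $\Sp_4(q)$ with $q$ odd \cite{Dab07}. He also
showed that a Sylow subgroup often suffices for characters of small degree of
quasi-simple groups \cite{Dab06}.

We answer two questions. Does every irreducible character of a simple group of
Lie type have a unipotent model? Is there a bound on the integers that divide
all values, or all decomposition numbers, of an irreducible character of a
finite simple group? The first is left open by the work just cited, although we
do not know a place where either is formulated as a conjecture. Both answers
are negative.

Let $q$ be odd, and put $G=\SO_{2n+1}(q)$ and $S=\Omega_{2n+1}(q)$. Let $P$ be
the stabilizer in $G$ of a maximal totally singular subspace; its Levi quotient
is $\GL_n(q)$. For a partition $\lambda$ of $n$, let $\rho_\lambda$ be the
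corresponding unipotent character of $\GL_n(q)$, with $\rho_{(n)}=1$. For a
character $\theta$ of $\F_q^\times$, put
\[
 \chi_{\lambda,\theta}=\Ind_P^G\bigl(\rho_\lambda\cdot(\theta\circ\det)\bigr).
\]
The $2$-core of $\lambda$ is a staircase $\delta_b=(b,b-1,\ldots,1)$ with
$b\geq0$. Write
\[
 b(\lambda)=b,\qquad r(\lambda)=\lfloor b/2\rfloor .
\]

\begin{theorem}[Common divisors of values and decomposition numbers]
\label{thm:main}
Let $q\equiv1\pmod8$, let $\theta$ have order $8$, and let $\lambda$ be a
partition of $n\geq2$. Put $r=r(\lambda)$. Then
$\chi=\chi_{\lambda,\theta}|_S$ is an irreducible character of the simple group
$S$ with the following properties.
\begin{enumerate}
\item Every value of $\chi$ is divisible by $(1-i)^r$, and hence by
$2^{\lfloor r/2\rfloor}$, in the ring of algebraic integers.
\item The values of $\chi$ on elements of odd order lie in $2^r\Z$. One of them
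is $\pm2^r$ times a power of $q$.
\item The largest power of $2$ dividing all $2$-modular decomposition numbers
$d_{\chi\varphi}$, $\varphi\in\IBr(S)$, is $2^r$.
\item For every subgroup $H\leq S$ of odd order and every character $\psi$ of
$H$, the multiplicity $\ip{\chi|_H}{\psi}$ is divisible by $2^r$.
\end{enumerate}
\end{theorem}

The first case with $r>0$ is $\lambda=(2,1)$ and $S=\Omega_7(9)$, where
$\chi(1)=53\,874\,000$. Taking $\lambda=\delta_{4k}$ gives an irreducible
character of a simple group all of whose values are divisible by $2^k$. Such
examples exist in every odd characteristic.

For unipotent subgroups the congruence condition on $q$ can be removed.

\begin{theorem}[Characters without unipotent models]\label{thm:cuspidal}
Let $q\geq5$ be odd, and let $\lambda$ be a partition of $n\geq2$. There is an
irreducible character $\chi'_\lambda$ of $G$ that remains irreducible on $S$
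and whose values on unipotent elements lie in $2^{r(\lambda)}\Z$. It is
cuspidal when $\lambda$ is a staircase. In particular, if $n\geq3$ and
$n\neq4$, then $S$ has an irreducible character with no unipotent model.
\end{theorem}

These theorems do not decide whether every irreducible character of a simple
group has a linear constituent of multiplicity one on some subgroup of
arbitrary order, which is all that Dixon's method requires.

For symmetric groups, every row of the decomposition matrix contains an entry
$1$, by James's regularization theorem \cite[\S6.3]{JK}. For their double
covers, powers of $2$ occur as leading decomposition numbers \cite{BO}. The
closest earlier result in Lie type is due to Arote and Mishra \cite{AM}. For
cuspidal characters of odd-dimensional spin groups attached to $\delta_b$ and
to dual eigenvalues $\pm i$, they compute the total multiplicity
$2^{\lfloor b/2\rfloor}$ in the generalized Gelfand--Graev representations of
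the wave-front class. They then separate the constituents through the action of
the reductive stabilizer on the multiplicity spaces. We also use the action of
a reductive stabilizer, but on flags, and at every conjugacy class.

\paragraph{From a stabilizer action to a divisibility.}
Suppose that $g\in G$ has no eigenvalues other than $\pm1$. Then
$\chi_{\lambda,\theta}(g)$ is a signed count of $g$-stable flags, and a
$2$-subgroup $R$ of the centralizer of $g$ permutes these flags. For a subgroup
$D\leq R$ of small index, we show that the signed count of $D$-fixed flags is
zero. All short $R$-orbits therefore cancel.

\paragraph{Passage to arbitrary elements.}
The values $\chi_{\lambda,\theta}(g)$ are the Schur coefficients of one
symmetric function, which factors over the primary decomposition of $g$. The
required congruences define a lattice of symmetric functions. The factor for
the eigenvalues $\pm1$ lies in this lattice, and each remaining factor
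preserves it.

\paragraph{Organization of the proof.}
Part~\ref{part:div} proves the divisibility (Theorem~\ref{thm:div}). The
stabilizer argument is Proposition~\ref{prop:pm1}. Part~\ref{part:simple}
begins with an element at which the exponent is attained
(Proposition~\ref{prop:exact}). Section~\ref{sec:assembly} deduces
Theorem~\ref{thm:main}, and Section~\ref{sec:cuspidal} proves
Theorem~\ref{thm:cuspidal} by $2$-adic interpolation in $q$.

\part{Divisibility of the character values}\label{part:div}

\section{Notation and conventions}\label{sec:notation}

Throughout Part~\ref{part:div}, $q$ is any odd prime power. Let $V$ be a
nondegenerate quadratic space of dimension $2n+1$ over $\F_q$, so that
$G=\SO(V)$. Fix a power $N\geq4$ of $2$ and a primitive $N$th root of unity
$\zeta$, and put
\[
 \cO=\Z[\zeta],\qquad \varpi=1-\zeta^2.
\]
Then $\varpi$ divides $1-z^2$ for each $z\in\langle\zeta\rangle$. Consequently
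\begin{equation}\label{eq:varpi}
 2\in\varpi\cO,\qquad 1+z^2\in\varpi\cO\quad(z\in\langle\zeta\rangle).
\end{equation}
We fix a character $\theta$ of $\F_q^\times$ with $\theta^N=1$. The trivial
character is allowed.

Our notation for symmetric functions is that of \cite{Mac}. Thus $\Lambda$ is
the ring of symmetric functions over $\Z$ in $X=(x_1,x_2,\ldots)$, and
$s_\lambda,h_\lambda,p_\lambda$ are the Schur functions, complete symmetric
functions and power sums. The Schur functions are orthonormal for
$\ip{\ }{\ }$. We write $\ell(\mu)$ for the number of parts of $\mu$,
$\nn(\mu)=\sum_i(i-1)\mu_i$, and $\geq$ for the dominance order. Put
$X^d=(x_1^d,x_2^d,\ldots)$ and
\[
 \Lev=\{f(X^2):f\in\Lambda\}\subset\Q[p_2,p_4,\ldots].
\]

\section{Flag series}\label{sec:flags}

Let $M$ be a finite-dimensional $\F_q$-space and let $g\in\GL(M)$. Let $D$ be a
finite $2$-group acting on $M$ and commuting with $g$. Define
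\[
 F_M^D(X)=\sum_{0=M_0\subseteq M_1\subseteq\cdots}\
          \prod_{i\geq1}x_i^{\dim M_i/M_{i-1}},
\]
where the sum runs over chains of subspaces stable under $g$ and $D$, with
$M_i=M$ for large $i$. We omit $D$ when it is trivial.

The coefficient of $x^\alpha$ in $F_M$ is the value at $g$ of the permutation
character of $\GL(M)$ on flags of type $\alpha$. That character is
$\sum_\lambda K_{\lambda\alpha}\rho_\lambda$, where the $K_{\lambda\alpha}$ are
Kostka numbers. Hence
\begin{equation}\label{eq:flag-schur}
 F_M=\sum_{\lambda}\rho_\lambda(g)s_\lambda\in\Lambda .
\end{equation}
If $g$ or $-g$ is unipotent of Jordan type $\mu$, then
$\rho_\lambda(g)=q^{\nn(\mu)}K_{\lambda\mu}(q^{-1})$, where $K_{\lambda\mu}(t)$
is the Kostka--Foulkes polynomial \cite[III.6--7 and Chapter IV]{Mac}. In that
case
\begin{equation}\label{eq:triangular}
 F_M\in q^{\nn(\mu)}s_\mu+\sum_{\lambda>\mu}\Z s_\lambda .
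\end{equation}

\begin{lemma}[Factorization of a flag series]\label{lem:flag}
Write $M=M'\oplus M''$, where $M'$ is the sum of the one-dimensional
$D$-submodules of $M$ and $M''$ is the sum of the other simple $D$-submodules.
\begin{enumerate}
\item We have $F_M^D=F_{M'}^DF_{M''}^D$, with $F_{M'}^D\in\Lambda$ and
$F_{M''}^D\in\Lev$.
\item Suppose that $g$ has only eigenvalues $\pm1$, and has $j$ Jordan blocks
on $M'$. Then every $s_\mu$ occurring in $F_{M'}^D$ satisfies
$\ell(\mu)\leq j$.
\end{enumerate}
\end{lemma}
\begin{proof}
The algebra $\F_qD$ is semisimple. For a simple module $\sigma$, let
$K_\sigma$ be the finite field $\End_D(\sigma)$, and put
$M_\sigma=\Hom_D(\sigma,M)$. Then
$M=\bigoplus_\sigma\sigma\otimes_{K_\sigma}M_\sigma$. Subspaces stable under
$g$ and $D$ correspond to families of $g$-stable $K_\sigma$-subspaces of the
$M_\sigma$. Therefore
\[
 F_M^D(X)=\prod_\sigma F_{M_\sigma}(X^{\dim_{\F_q}\sigma}),
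\]
where $F_{M_\sigma}$ is formed over $K_\sigma$. Each factor is symmetric by
\eqref{eq:flag-schur}.

The dimension of $\sigma$ is the product of $[K_\sigma:\F_q]$ and the degree of
an absolutely irreducible representation of $D$. The second factor divides
$|D|$. The first is a power of $2$, since $K_\sigma$ embeds in the field
generated over $\F_q$ by the $|D|$th roots of unity. Thus $\dim\sigma$ is one
or even, which proves (1).

For (2), decompose each $M_\sigma$ with $\dim\sigma=1$ into its two generalized
eigenspaces. This expresses $F_{M'}^D$ as a product of series of the form
\eqref{eq:triangular}. The inequality $\lambda\geq\mu$ implies
$\ell(\lambda)\leq\ell(\mu)$. Moreover every $s_\gamma$ in a product
$s_\alpha s_\beta$ has $\ell(\gamma)\leq\ell(\alpha)+\ell(\beta)$.
\end{proof}

Now let $W$ be a nondegenerate quadratic space with an isometry $g$. Define
\[
 \Phi_W=\sum_L\theta(\det g|_L)\,F_L\ \in\ \cO\otimes\Lambda,
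\]
where $L$ runs over the $g$-stable totally singular subspaces of dimension
$\lfloor\frac12\dim W\rfloor$. The group $G$ is transitive on the maximal
totally singular subspaces of $V$. The formula for an induced character and
\eqref{eq:flag-schur} therefore give
\begin{equation}\label{eq:Phi}
 \Phi_V=\sum_{\lambda\vdash n}\chi_{\lambda,\theta}(g)\,s_\lambda
 \qquad(g\in G).
\end{equation}

For a monic irreducible $f\in\F_q[T]$ with $f\neq T$, let $f^*$ be the monic
polynomial whose roots are the inverses of those of $f$. The primary
decomposition of $g\in G$ gives an orthogonal sum
\[
 V=W_0\perp W_1\perp\cdots\perp W_k .
\]
Here $W_0$ is the sum of the generalized eigenspaces for $1$ and $-1$. Each
other $W_i$ is the sum of the primary components belonging to one set
$\{f,f^*\}$, with $f\neq T\pm1$. If $f=f^*$, then $\deg f$ is even, because
inversion fixes none of its roots. If $f\neq f^*$, the two primary components
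are totally singular and dual to each other. Hence $\dim W_i$ is even for
$i\geq1$, and $\dim W_0$ is odd.

Every $g$-stable subspace is the sum of its intersections with the $W_i$, and
$n=\sum_i\lfloor\frac12\dim W_i\rfloor$. It follows that
\begin{equation}\label{eq:product}
 \Phi_V=\Phi_{W_0}\Phi_{W_1}\cdots\Phi_{W_k}.
\end{equation}

\section{The lattice defined by the 2-cores}\label{sec:lattice}

Put
\[
 \cM=\bigoplus_\lambda\varpi^{r(\lambda)}\cO\,s_\lambda\subset\cO\otimes\Lambda,
\]
where $\lambda$ runs over all partitions. Our aim is to prove $\Phi_V\in\cM$.

\begin{lemma}[Rim hooks]\label{lem:rim}
Suppose that $s_\lambda$ occurs in $p_\nu s_\mu$, and that $\nu$ has $k$ odd
parts. Then $r(\lambda)\leq r(\mu)+k$. If $k=0$, then $b(\lambda)=b(\mu)$.
\end{lemma}
\begin{proof}
Put $c(\lambda)=\sum_{(i,j)\in\lambda}(-1)^{i+j}$. The boxes of a rim hook have
consecutive contents. Adding a rim hook therefore leaves $c$ unchanged if its
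length is even, and changes $c$ by $\pm1$ if its length is odd. In particular
$c(\lambda)=c(\delta_{b(\lambda)})$. We have $c(\delta_b)=(b+1)/2$ for odd $b$,
and $c(\delta_b)=-b/2$ for even $b$. Thus $c(\lambda)$ determines $b(\lambda)$,
and
\[
 r(\lambda)=\max\{c(\lambda)-1,\,-c(\lambda)\}.
\]
Both assertions now follow from the Murnaghan--Nakayama rule.
\end{proof}

For $f\in\Lambda$, write $f(X,tX)=f(x_1,tx_1,x_2,tx_2,\ldots)\in\Lambda[t]$.

\begin{lemma}[Multipliers of the lattice]\label{lem:multipliers}
The lattice $\cM$ is stable under multiplication by $\Lev$. It is also stable
under multiplication by $f(X,z^2X)$, for $f\in\Lambda$ and
$z\in\langle\zeta\rangle$.
\end{lemma}
\begin{proof}
For $f\in\Lev$, the product $fs_\mu$ is an integral combination of Schur
functions with the same $2$-core as $\mu$, by Lemma~\ref{lem:rim}. This proves
the first assertion.

For $f\in\Lambda$, expand
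\[
 f(X,tX)=\sum_{k\geq0}(1+t)^kf_k,\qquad f_k\in\Lambda .
\]
The substitution multiplies $p_\nu$ by $\prod_i(1+t^{\nu_i})$, whose order of
vanishing at $t=-1$ is the number of odd parts of $\nu$. Hence $f_k$ is a
rational combination of $p_\nu$ with at most $k$ odd parts. By
Lemma~\ref{lem:rim}, $f_ks_\mu$ involves only $s_\lambda$ with
$r(\lambda)\leq r(\mu)+k$. Its coefficients are integers, since
$f_k\in\Lambda$. Thus $\varpi^kf_k\cM\subseteq\cM$. Set $t=z^2$ and use
\eqref{eq:varpi}.
\end{proof}

\section{The stabilizer action at the eigenvalues \texorpdfstring{$\pm1$}{1 and -1}}
\label{sec:stabilizer}

A virtual $R$-set is an element of the Burnside ring of a finite group $R$. Its
cardinality $|Y|$ and its fixed-point numbers $|Y^D|$, for $D\leq R$, are
defined by linearity. We use the following standard consequence of the
triangularity of Burnside's table of marks.

\begin{lemma}[Cancellation of short orbits]\label{lem:marks}
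Let $R$ be a finite $2$-group and $Y$ a virtual $R$-set. If $|Y^D|=0$ for every
subgroup $D$ of index less than $2^r$, then $2^r$ divides $|Y|$.
\end{lemma}
\begin{proof}
Write $Y=\sum_Da_D[R/D]$, with $D$ running over conjugacy classes of subgroups.
We may assume $Y\neq0$. If $D$ has largest order among the subgroups with
$a_D\neq0$, then $|Y^D|=a_D[N_R(D):D]\neq0$. Thus every orbit occurring in $Y$
has length at least $2^r$, and each length is a power of $2$.
\end{proof}

Let $W$ be a nondegenerate quadratic space of odd dimension $2m+1$, and let $g$
be an isometry with only eigenvalues $\pm1$. By the classification of
orthogonal conjugacy classes in odd characteristic \cite[Chapter IV]{SS}, there
is a $g$-stable orthogonal decomposition
\begin{equation}\label{eq:blocks}
 W=B_1\perp\cdots\perp B_s\perp(J_1\otimes H_1)\perp\cdots\perp(J_t\otimes H_t).
\end{equation}
Each $B_i$ is a single Jordan block of odd size. Each $J_j$ is a single Jordan
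block of even size with an invariant symplectic form, and $H_j$ is a symplectic
plane on which $g$ acts trivially. The number $s$ is odd.

Choose a quaternion subgroup $Q_j$ of order $8$ in
$\Sp(H_j)=\mathrm{SL}_2(q)$. It acts irreducibly on $H_j$. The $2$-group
\[
 R=\{\pm1\}^s\times Q_1\times\cdots\times Q_t
\]
acts on $W$ by isometries commuting with $g$. Its first factor acts by a sign
on each $B_i$, and $Q_j$ acts on $H_j$.

\begin{lemma}[The index of a contributing stabilizer]\label{lem:index}
Let $D\leq R$, and let $L\subset W$ be a totally singular subspace of dimension
$m$ stable under $g$ and $D$. If $s_\lambda$ occurs in $F_L^D$, then
$[R:D]\geq2^{r(\lambda)}$.
\end{lemma}
\begin{proof}
Let $t'$ be the number of indices $j$ for which the projection of $D$ to $Q_j$
is a proper subgroup.

\emph{A bound on the $2$-core.} Form $L'\subseteq W'$ as in
Lemma~\ref{lem:flag}. By part (1) of that lemma and Lemma~\ref{lem:rim}, some
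$s_\mu$ with $b(\mu)=b(\lambda)$ occurs in $F_{L'}^D$. The diagram of $\mu$
contains its $2$-core, so $\ell(\mu)\geq b(\lambda)$. By part (2), $g$ has at
least $b(\lambda)$ Jordan blocks on $L'$.

The number of Jordan blocks on a $g$-stable subspace is the dimension of its
intersection with $\ker(g-1)\oplus\ker(g+1)$. Hence $g$ also has at least
$b(\lambda)$ blocks on $W'$. The space $W'$ is the sum of its intersections
with the summands in \eqref{eq:blocks}. It meets $J_j\otimes H_j$ trivially
when $D$ projects onto $Q_j$. Therefore
\begin{equation}\label{eq:corebound}
 b(\lambda)\leq s+2t'.
\end{equation}

\emph{A bound on the sign group.} Let $\varepsilon_i\colon D\to\{\pm1\}$ be the
character by which $D$ acts on $B_i$. For any $\varepsilon\colon D\to\{\pm1\}$,
let $W_\varepsilon$ be its eigenspace in $W$. Since each $J_j$ has even
dimension,
\[
 \dim W_\varepsilon\equiv\#\{i:\varepsilon_i=\varepsilon\}\pmod 2 .
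\]
The spaces $W_\varepsilon$, together with the sum of all remaining
$D$-isotypic components, form an orthogonal decomposition of $W$. The subspace
$L$ is the sum of its intersections with these summands, and each intersection
has at most half the dimension of its summand. As $2\dim L=\dim W-1$, at most
one summand has odd dimension.

Thus, with at most one exception, each character in the list
$\varepsilon_1,\ldots,\varepsilon_s$ occurs an even number of times. The list
has at most $(s+1)/2$ distinct members, so the image of $D$ in $\{\pm1\}^s$ has
order at most $2^{(s+1)/2}$.

\emph{Conclusion.} The group $D$ lies in the product of its projections to
$\{\pm1\}^s,Q_1,\ldots,Q_t$. Hence
\[
 [R:D]\geq2^{(s-1)/2+t'}.
\]
The exponent is an integer, and by \eqref{eq:corebound} it is at least
$(b(\lambda)-1)/2$. It is therefore at least $\lfloor b(\lambda)/2\rfloor$.
\end{proof}

\begin{proposition}[Divisibility at the eigenvalues $\pm1$]\label{prop:pm1}
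For $W$ and $g$ as above, $\ip{\Phi_W}{s_\lambda}\in2^{r(\lambda)}\cO$ for every
partition $\lambda$ of $m$. In particular $\Phi_W\in\cM$.
\end{proposition}
\begin{proof}
Write $s_\lambda=\sum_{\alpha\vdash m}a_\alpha h_\alpha$ with $a_\alpha\in\Z$.
For a symmetric function $f$, the scalar product $\ip{f}{h_\alpha}$ is the
coefficient of $x^\alpha$ in $f$.

Fix $\omega\in\langle\zeta\rangle$. Let $\mathcal L_\omega$ be the set of
$g$-stable totally singular $m$-spaces $L\subset W$ with
$\theta(\det g|_L)=\omega$. Let $Y_{\alpha,\omega}$ be the set of $g$-stable
flags with successive quotients of dimensions $\alpha_1,\alpha_2,\ldots$ and
with last term in $\mathcal L_\omega$. Since $R$ consists of isometries
commuting with $g$, it acts on these sets. Put
\[
 Y_\omega=\sum_\alpha a_\alpha[Y_{\alpha,\omega}].
\]
For $D\leq R$, the symmetry of $F_L^D$ gives
\[
 |Y_\omega^D|=\sum_{L\in\mathcal L_\omega,\ DL=L}\ip{F_L^D}{s_\lambda}.
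\]
By Lemma~\ref{lem:index}, this is zero when $[R:D]<2^{r(\lambda)}$.
Lemma~\ref{lem:marks} shows that $2^{r(\lambda)}$ divides $|Y_\omega|$. Finally
$\ip{\Phi_W}{s_\lambda}=\sum_\omega\omega|Y_\omega|$. The last assertion
follows from \eqref{eq:varpi}.
\end{proof}

\section{The remaining eigenvalues}\label{sec:remaining}

\begin{theorem}[Divisibility on the whole group]\label{thm:div}
Let $q$ be odd and $\theta^N=1$. For every partition $\lambda$ of $n$ and every
$g\in G$,
\[
 \chi_{\lambda,\theta}(g)\in\varpi^{r(\lambda)}\cO .
\]
In particular $\chi_{\lambda,1}(g)\in2^{r(\lambda)}\Z$.
\end{theorem}
\begin{proof}
By \eqref{eq:Phi}, \eqref{eq:product} and Proposition~\ref{prop:pm1}, it
suffices to prove $\Phi_W\cM\subseteq\cM$ for each $W=W_i$ with $i\geq1$. Let
$W$ belong to $\{f,f^*\}$, and put $d=\deg f$.

Suppose first that $d$ is even. Every $g$-stable subspace of $W$ then has even
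dimension. Each $F_L$ lies in $\Lev$, and Lemma~\ref{lem:multipliers} applies.

Suppose that $d$ is odd. Then $f\neq f^*$ and $W=E\oplus E^*$, where $E$ is the
$f$-primary component. The subspaces in the definition of $\Phi_W$ are exactly
\[
 L=A\oplus(A^\perp\cap E^*),\qquad A\subseteq E,\quad gA=A .
\]
The second summand is dual to $E/A$. Duality reverses flags, so by symmetry its
flag series is $F_{E/A}$. Hence $F_L=F_AF_{E/A}$.

Let $a$ be the product of the roots of $f$. Since $d$ is odd and $N$ is a power
of $2$, there is $z\in\langle\zeta\rangle$ with $z^d=\theta(a)$. We have
$\det g|_A=a^{\dim A/d}$, and similarly on $E/A$. Thus
$\theta(\det g|_L)=z^{\dim A-\dim E/A}$. Cutting a flag of $E$ at an
intermediate term gives, for two alphabets $X$ and $X'$,
\[
 F_E(X,X')=\sum_AF_A(X)F_{E/A}(X').
\]
Consequently
\[
 \Phi_W=F_E(zX,z^{-1}X)=z^{-\dim E}F_E(X,z^2X),
\]
and Lemma~\ref{lem:multipliers} applies again.

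For the last assertion take $N=4$, so that $\varpi=2$. The values of
$\chi_{\lambda,1}$ are rational integers by \eqref{eq:Phi}.
\end{proof}

\part{The simple groups}\label{part:simple}

\section{An element at which the exponent is attained}\label{sec:exact}

We use two results from \cite{Mac}. The first is Littlewood's formula
\cite[I.5, Example 24]{Mac}. If $\lambda$ has $2$-core $\delta$ and
$2$-quotient $(\alpha,\beta)$, then
\begin{equation}\label{eq:littlewood}
 \ip{s_\lambda}{s_\delta\,f(X^2)}=\pm\ip{s_\alpha s_\beta}{f}
 \qquad(f\in\Lambda).
\end{equation}
The second is Hall's theorem \cite[II, (4.3)]{Mac}. Consider a unipotent
operator of Jordan type $\gamma$ over a finite field. The number of its stable
subspaces of type $\kappa$ with quotient of type $\kappa'$ is zero if the
Littlewood--Richardson coefficient $c^\gamma_{\kappa\kappa'}$ is zero.
Otherwise it is a polynomial in the order of the field, of degree
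$\nn(\gamma)-\nn(\kappa)-\nn(\kappa')$ and with leading coefficient
$c^\gamma_{\kappa\kappa'}$. We also recall that
$c^\gamma_{\kappa\kappa'}\neq0$ implies $\gamma\leq\kappa+\kappa'$, and that
$c^{\kappa+\kappa'}_{\kappa\kappa'}=1$.

In this section all series $\Phi_W$ are formed with $\theta=1$.

\begin{lemma}[A unitary summand]\label{lem:unitary}
Let $q\equiv1\pmod4$ and let $\nu$ be a partition of $w$. There is a quadratic
space $U$ of dimension $4w$ with an isometry $g$ of odd order, all of whose
eigenvalues have degree two over $\F_q$, such that
\[
 \Phi_U=\Psi(X^2),\qquad
 \Psi\in q^{2\nn(\nu)}s_\nu+\sum_{\mu>\nu}\Z s_\mu .
\]
\end{lemma}
\begin{proof}
Let $(U,h)$ be a nondegenerate Hermitian space of dimension $2w$ over
$\F_{q^2}$. Regard it as a quadratic space over $\F_q$ by $v\mapsto h(v,v)$.
The unitary group contains unipotent elements of every Jordan type. Choose one,
$u$, of type $2\nu=(2\nu_1,2\nu_2,\ldots)$. Let $\xi\in\F_{q^2}^\times$ have
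order $(q+1)/2$. This order is odd, $\xi$ has norm one, and $\xi\notin\F_q$.
Put $g=\xi u$.

Both $\xi$ and $u$ are powers of $g$. The subspaces in the definition of
$\Phi_U$ are therefore the $u$-stable $\F_{q^2}$-subspaces $L$ with
$L=L^\perp$. Thus $\Phi_U=\Psi(X^2)$, where $\Psi$ is the sum of the flag
series of $u$ on these subspaces, formed over $\F_{q^2}$.

If such an $L$ has type $\kappa$, then so does $U/L$, by duality. Hall's
theorem gives $2\nu\leq2\kappa$, that is, $\kappa\geq\nu$. For $\kappa=\nu$ the
Hall polynomial has degree zero and leading coefficient one. So there is
exactly one $u$-stable subspace of type $\nu$ with quotient of type $\nu$. Its
orthogonal complement has the same two types, and hence equals it. The
assertion now follows from \eqref{eq:triangular} over $\F_{q^2}$.
\end{proof}

\begin{proposition}[The exact exponent]\label{prop:exact}
Let $q\equiv1\pmod4$. For every partition $\lambda$ of $n$ there are an element
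$g\in S$ of odd order and an integer $a\geq0$ such that
$\chi_{\lambda,1}(g)=\pm2^{r(\lambda)}q^{a}$.
\end{proposition}
\begin{proof}
Write $b=b(\lambda)=2r+e$ with $e\in\{0,1\}$, and put $\delta=\delta_b$. Let
$(\alpha,\beta)$ be the $2$-quotient of $\lambda$, and put $\nu=\alpha+\beta$.
Thus $n=|\delta|+2|\nu|$. The diagonal hook lengths of $\delta$ are the
distinct odd numbers
\[
 d_i=2b-4i+3\geq3\qquad(1\leq i\leq r),
\]
together with a further hook of length one if $e=1$. Put
$\pi=p_{d_1}\cdots p_{d_r}p_1^e$. The Murnaghan--Nakayama rule gives
$\ip{s_\delta}{\pi}=\pm1$, since at each stage there is only one rim hook of
the largest remaining length.

We build $g$ on an orthogonal sum $W_0\perp W_1\perp\cdots\perp W_r\perp U$.
Let $W_0$ have dimension $2e+1$, with $g$ unipotent and having a single Jordan
block. Then $\Phi_{W_0}=p_1^e$.

For $1\leq i\leq r$, put $E_i=\F_{q^{d_i}}$ and let $W_i=E_i\oplus E_i^*$ be the
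associated hyperbolic space over $\F_q$. Let $g$ act on $E_i$ by an element of
order $(q^{d_i}-1)/(q-1)$, and contragrediently on $E_i^*$. This order is odd.
It exceeds $q^{d_i-1}$, so the element has degree $d_i$ over $\F_q$. As $d_i$
is odd and greater than one, $E_i$ and $E_i^*$ are nonisomorphic simple
modules. They are the only subspaces contributing to $\Phi_{W_i}$, and so
$\Phi_{W_i}=2p_{d_i}$.

Let $U$ be given by Lemma~\ref{lem:unitary} for the partition $\nu$. The whole
space has dimension $2n+1$, and is isometric to $V$ after its form is rescaled.
The element $g$ has odd order, so it lies in $S$. The characteristic
polynomials on the summands are pairwise coprime. By \eqref{eq:product},
\[
 \chi_{\lambda,1}(g)=2^r\ip{s_\lambda}{\pi\,\Psi(X^2)}.
\]
Expand $\pi$ in Schur functions $s_\mu$ with $|\mu|=|\delta|$. By
Lemma~\ref{lem:rim}, only a partition with $2$-core $\delta$ can contribute,
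and this forces $\mu=\delta$. Formula \eqref{eq:littlewood} gives
\[
 \chi_{\lambda,1}(g)=\pm2^r\ip{s_\alpha s_\beta}{\Psi}
 =\pm2^rq^{2\nn(\nu)} .
\]
For the last equality, $s_\alpha s_\beta$ is $s_\nu$ plus terms lower in the
dominance order, while $\Psi$ is $q^{2\nn(\nu)}s_\nu$ plus higher terms.
\end{proof}

\section{Irreducibility and decomposition numbers}\label{sec:assembly}

\begin{lemma}[Restriction to the simple group]\label{lem:irreducible}
If $\theta^4\neq1$, then $\chi_{\lambda,\theta}|_S$ is irreducible.
\end{lemma}
\begin{proof}
Let $B\leq P$ be a Borel subgroup with split torus $T\simeq(\F_q^\times)^n$,
and put $I_\theta=\Ind_B^G(\theta\boxtimes\cdots\boxtimes\theta)$. The Weyl
group permutes and inverts the coordinates of $T$. Since $\theta^2\neq1$, the
Mackey formula gives $\ip{I_\theta}{I_\theta}=n!$. Induction in stages gives
\[
 I_\theta=\sum_{\lambda\vdash n}f^\lambda\chi_{\lambda,\theta},
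\]
where $f^\lambda$ is the degree of the corresponding character of
$\mathfrak S_n$. As $\sum_\lambda(f^\lambda)^2=n!$, each
$\chi_{\lambda,\theta}$ is irreducible.

Let $\kappa$ be the nontrivial character of $G/S$, and let $\eta$ be the
quadratic character of $\F_q^\times$. The spinor norm gives
$\kappa|_T=\eta\boxtimes\cdots\boxtimes\eta$. Thus
$\kappa\chi_{\lambda,\theta}$ is a constituent of $I_{\theta\eta}$. Since
$\theta^4\neq1$, we have $\theta\eta\neq\theta^{\pm1}$, and the Mackey formula
gives $\ip{I_\theta}{I_{\theta\eta}}=0$. Therefore
$\kappa\chi_{\lambda,\theta}\neq\chi_{\lambda,\theta}$, and Clifford theory
proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Irreducibility is Lemma~\ref{lem:irreducible}. Assertion (1) is
Theorem~\ref{thm:div} with $N=8$ and $\zeta^2=i$.

If $g$ has odd order, then $\theta(\det g|_L)=1$ for every $g$-stable $L$.
Hence $\chi(g)=\chi_{\lambda,1}(g)$, and (2) follows from
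Theorem~\ref{thm:div} and Proposition~\ref{prop:exact}.

For (3), let $2^j$ be the largest power of $2$ dividing all $d_{\chi\varphi}$.
Brauer character values are algebraic integers, so $2^j$ divides $\chi(g)$ for
every $g$ of odd order. By (2), $j\leq r$. On these elements we have
\[
 2^{-j}\chi=\sum_\varphi(2^{-j}d_{\chi\varphi})\varphi ,
\]
and some coefficient on the right is odd. Reduce modulo the prime above $2$
used to define the Brauer characters. The $\varphi$ become the trace functions
of the simple modules, which are linearly independent on the elements of odd
order \cite[Chapters 1--2]{Nav}. Hence $2^{-j}\chi(g)$ is odd for some $g$ of
odd order. By (2), $j\geq r$.

Finally, if $|H|$ is odd, then
$|H|\ip{\chi|_H}{\psi}=\sum_{h\in H}\chi(h)\overline{\psi(h)}$ is $2^r$ times
an algebraic integer. This proves (4).
\end{proof}

\section{Interpolation and the cuspidal characters}\label{sec:cuspidal}

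We now replace the Levi subgroup $\GL_n(q)$ by its unitary form. Let
$\mathcal W$ be the Weyl group of type $B_n$. It contains $\mathfrak S_n$ and
the central element $-1$. For $w\in\mathcal W$, let $\mathsf Q_w$ be the Green
function of $G$ attached to a maximal torus of type $w$.

We use the polynomiality and Ennola duality of the Green functions of classical
groups \cite{Sho83,Sho87,Kaw}; see \cite[\S2.8]{GM} for their validity without
a lower bound on $q$. For fixed $n$, there are a finite set $\mathcal C$,
polynomials $\mathsf Q_{w,c}(t)\in\Z[t]$ and a permutation $c\mapsto c^*$ of
$\mathcal C$ with the following properties. For every odd $q$, the unipotent
classes of $\SO_{2n+1}(q)$ have representatives $u_c$, $c\in\mathcal C$, such
that
\begin{equation}\label{eq:ennola}
 \mathsf Q_w(u_c)=\mathsf Q_{w,c}(q),\qquad
 \mathsf Q_{-w,c}(t)=\mathsf Q_{w,c^*}(-t).
\end{equation}
Write $\phi^\lambda$ for the irreducible character of $\mathfrak S_n$ indexed
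by $\lambda$, and put
\[
 A_{\lambda,c}(t)=\frac1{n!}\sum_{w\in\mathfrak S_n}
       \phi^\lambda(w)\,\mathsf Q_{w,c}(t)\in\Q[t].
\]

\begin{lemma}[$2$-adic interpolation]\label{lem:interpolation}
For every $x\in\Z_2^\times$ we have $A_{\lambda,c}(x)\in2^{r(\lambda)}\Z_2$.
\end{lemma}
\begin{proof}
In $\GL_n(q)$ we have
$\rho_\lambda=\frac1{n!}\sum_w\phi^\lambda(w)R_{T_w}(1)$ \cite{LS}.
Transitivity of Lusztig induction gives
$A_{\lambda,c}(q)=\chi_{\lambda,1}(u_c)$ for every odd prime power $q$. By
Theorem~\ref{thm:div}, this value lies in $2^{r(\lambda)}\Z$. The odd primes
are dense in $\Z_2^\times$ by Dirichlet's theorem, and a rational polynomial is
$2$-adically continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cuspidal}]
Let $\xi\in\F_{q^2}^\times$ have order $q+1$. Since $q\geq5$, we have
$\xi^4\neq1$. In the dual group $\Sp_{2n}(q)$, choose a semisimple element $s$
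with eigenvalues $\xi$ and $\xi^{-1}$, each of multiplicity $n$. Its algebraic
centralizer is a Levi subgroup with rational points $\GU_n(q)$. Let
$M\simeq\GU_n(q)$ be the dual Levi subgroup of $G$, and let $\hat s$ be the
linear character of $M$ attached to $s$.

The unipotent characters of $M$ are
\[
 \rho'_\lambda=\pm\frac1{n!}\sum_{w\in\mathfrak S_n}
       \phi^\lambda(w)R_{T'_w}^M(1)
\]
\cite{LS}. If $w$ has cycle type $\mu$, the torus $T'_w$ has order
$\prod_i(q^{\mu_i}-(-1)^{\mu_i})$; as a maximal torus of $G$ it has type $-w$.
Lusztig induction from $M$ is, up to sign, a bijection between the series of
$s$ in $M$ and in $G$ \cite[Theorem 3.3.22]{GM}. Thus, for a suitable sign,
\[
 \chi'_\lambda=\pm R_M^G(\hat s\rho'_\lambda)
\]
is an irreducible character of $G$.

Multiplication by the nontrivial character of $G/S$ carries the series of $s$
to that of $-s$. These series are different because $-\xi\neq\xi^{\pm1}$. Hence
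$\chi'_\lambda|_S$ is irreducible. If $\lambda$ is a staircase, then
$\rho'_\lambda$ is cuspidal. The connected centre of the centralizer of $s$ is
anisotropic, so $\chi'_\lambda$ is then cuspidal as well
\cite[Theorem 3.2.22]{GM}.

By transitivity and \eqref{eq:ennola},
\[
 \chi'_\lambda(u_c)=\pm\frac1{n!}\sum_{w\in\mathfrak S_n}
     \phi^\lambda(w)\,\mathsf Q_{-w,c}(q)=\pm A_{\lambda,c^*}(-q).
\]
This is a rational algebraic integer. Lemma~\ref{lem:interpolation}, with
$x=-q$, shows that it is divisible by $2^{r(\lambda)}$.

As in the proof of Theorem~\ref{thm:main}(4), the multiplicity
$\ip{\chi'_\lambda|_H}{\psi}$ is therefore divisible by $2^{r(\lambda)}$ for
every $p$-subgroup $H$ and every character $\psi$ of $H$. For odd $n\geq3$,
take $\lambda=(n-1,1)$, whose $2$-core is $\delta_2$. For even $n\geq6$, take
$\lambda=(n-3,2,1)$, whose $2$-core is $\delta_3$. In both cases
$r(\lambda)=1$, so $\chi'_\lambda|_S$ has no unipotent model.
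\end{proof}

\end{document}
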